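\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Stochastic PDEs for sub-Riemannian bridges}
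\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a stochastic PDE that samples the bridges of a diffusion whose noise fields satisfy H\"ormander's bracket condition, with arbitrary drift and brackets of arbitrary length. It is a system of Burgers type for the driving path, in which a Lagrange multiplier enforces the endpoint condition. The constraint has no gradient in $L^2$ and the multiplier is a distribution in time, so the nonlinearity has no classical meaning. We formulate a notion of solution and prove that the equation is well-posed in law, reversible and ergodic for the bridge measure. It is the limit of the dynamics obtained when the endpoint is observed with a small error.

The main step is a Meyers--Serrin theorem for the $L^2$-gradient on a level set of the It\^o map.
\end{abstract}

\section{Introduction}

We study the constrained system of Burgers type
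\begin{equation}\label{e:main}
du^i=\partial_x^2u^i\,dt+\sum_{j=1}^m\scal{\mathsf p,[V_i,V_j](X)}\,\partial_xu^j\,dt+\scal{\mathsf p,[V_i,V_0](X)}\,dt+\sqrt2\,dW^i,\qquad X(t,1)=b .
\end{equation}
The unknown $u(t,x)$, $x\in[0,1]$, is $\R^m$-valued, $W$ is a cylindrical Wiener process on $L^2$, and $V_0,\dots,V_m$ are vector fields on $\R^d$. For each $t$, the path $X(t,\cdot)$ solves, in the variable $x$,
\begin{equation}\label{e:SDE}
dX_x=V_0(X_x)\,dx+\sum_{i=1}^mV_i(X_x)\circ du^i_x,\qquad X_0=a .
\end{equation}
If $J_x$ is the Jacobian of its flow, then $\mathsf p(t,x)=(J_1J_x^{-1})^T\lambda(t)$, where $\lambda(t)\in\R^d$ is a Lagrange multiplier for the condition $X(t,1)=b$. The boundary conditions are $u(t,0)=0$ and $\partial_xu^i(t,1)=\scal{\lambda(t),V_i(b)}$. In terms of the endpoint map $\Phi(u)=X_1$ and its $L^2$-gradient, the system reads
\begin{equation}\label{e:short}
du=\partial_x^2u\,dt+\lambda(t)\cdot\nabla\Phi(u)\,dt+\sqrt2\,dW,\qquad \Phi(u_t)=b .
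\end{equation}
This is formally the Langevin equation for Wiener measure conditioned on $\Phi=b$. One therefore expects $X(t,\cdot)$ to equilibrate to the bridge of \eqref{e:SDE} from $a$ to $b$.

The motivation is the path sampling programme of Hairer, Stuart and Voss \cite{HSV07}, which seeks to realise conditioned diffusions as invariant measures of stochastic PDEs. Removing the assumption that the drift is a gradient led Hairer \cite{Rough} to Burgers-like systems and to their solution by rough paths in the space variable. In that setting the diffusion is elliptic and has additive noise. When $m<d$, its paths obey a differential constraint at every $x$, and in general there is no Gaussian reference measure for them. Working with the driving path $u$ restores a Gaussian reference measure, but turns the endpoint condition into a nonlinear constraint.

This constraint is singular. For a Brownian path $u$, the gradient $\nabla\Phi(u)$ is a modulated white noise in $x$ plus a Dirac mass at $x=1$. Two difficulties follow.
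\begin{enumerate}
\item No normal vector to $\{\Phi=b\}$ belongs to $L^2$. The tangent space is dense in $L^2$, and the usual formula for $\lambda$, which divides by $\|\nabla\Phi\|_{L^2}^2$, is meaningless.
\item Heuristically, L\'evy areas move along the stochastic heat equation with H\"older exponent just below $\frac14$, and $\lambda$ acts on $\Phi$ through a kernel of order $t^{-1/2}$. So $\lambda$ should have regularity just below $-\frac14$, and it multiplies a function of regularity just below $\frac14$. The borderline failure of Young's theory that \cite{Rough} overcomes in space reappears in time.
\end{enumerate}
We use the first difficulty to circumvent the second. The multiplier does no work on tangent vector fields, and tangent fields are dense, so the equation is determined by testing it against them. This gives a notion of solution in the spirit of the energy solutions of the KPZ equation \cite{GoJa,GuJa,GuPe}.

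Suppose that $V_1,\dots,V_m$ are bracket generating (Assumption~\ref{ass}). We prove that \eqref{e:main} then has a global solution, unique in law, for every initial law with bounded density with respect to the conditioned Wiener measure $\mu_b$. The solution is a Markov process that is reversible (Theorem~\ref{theo:main}) and ergodic (Theorem~\ref{theo:erg}) for $\mu_b$. The notion of solution is the natural one: if the constraint is replaced by the restoring force $\lambda=(b-\Phi(u))/\eps^2$, which gives a non-local Burgers-like system of the kind considered in \cite{Rough}, then the dynamics converge to ours as $\eps\to0$ (Theorem~\ref{theo:stab}). Finally, the time integral of $\lambda$ has mean-square H\"older exponent exactly $\frac34$ (Proposition~\ref{prop:mult}).

Several lines of earlier work are related. For degenerate noise, a sampling SPDE was obtained in \cite{HSV11} for second-order Langevin equations with additive noise. For elliptic diffusions with state-dependent noise, the geometric stochastic heat equation was constructed in \cite{BGHZ}, and $L^2$ Dirichlet forms on Riemannian path spaces were studied in \cite{RWZZ}. Hypoelliptic bridges themselves are studied in \cite{Li}. In finite dimensions, constrained Langevin dynamics and their penalisation are classical \cite{CLV}, and \cite{GTB} samples time-discretised diffusions by constraining the driving noise. Analysis on level sets of Wiener functionals goes back to \cite{AM}; see \cite{Aida} for the Ornstein--Uhlenbeck operator on them. That theory uses the Cameron--Martin metric, in which $\Phi$ is smooth and neither difficulty arises.

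To our knowledge, \eqref{e:main} is the first sampling SPDE for general bracket-generating diffusions. The new ingredient is Theorem~\ref{theo:HW}, which says that bounded weakly differentiable functions on $\{\Phi=b\}$ can be approximated by cylinder functions. As in the work of R\"ockner and Zhang \cite{RZ}, we condition on finitely many Fourier modes. Their setting requires a square-integrable logarithmic derivative, which is not available here: with $N$ modes, it is of size $N$. We cancel its leading fluctuations by restoring the constraint along the vector field used in the Malliavin--Stein method \cite{NP}. The remainder is controlled by a bootstrap across thin frequency shells.

Our results hold in law. We do not prove pathwise uniqueness or treat every deterministic initial condition. We also do not allow the bracket condition to involve $V_0$, so \cite{HSV11} is not a special case.

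Section~\ref{sec:mall} collects the tools that we need from Malliavin calculus. Section~\ref{sec:sol} defines solutions and proves well-posedness and stability, and Section~\ref{sec:erg} proves ergodicity. The two main estimates are postponed to Sections~\ref{sec:HW} and~\ref{sec:normal}.

\subsection{Notations}

Let $\CX$ be the space of continuous paths $[0,1]\to\R^m$ starting at $0$. We write $\mu$ for Wiener measure, $\E$ for its expectation, and $H$ for the Cameron--Martin space. Set
\[
\omega_j=(j-\tfrac12)\pi,\qquad e_j(x)=\sqrt2\sin(\omega_jx),\qquad y_j=\scal{u,e_j}_{L^2}\in\R^m .
\]
Under $\mu$, the variables $\xi_j=\omega_jy_j$ are independent standard Gaussians. We write $\partial_j$ for the derivative in the direction $e_j$; formulae involving $e_j$, $y_j$ or $\partial_j$ are read componentwise in $\R^m$. Given $N$, we write $y=(y_1,\dots,y_N)$ for the low modes and $H_N\subset H$ for the closed span of the $e_j$ with $j>N$. Note that
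\begin{equation}\label{e:high}
\|h\|_{L^2}\le\omega_{N+1}^{-1}\|h\|_H,\qquad h\in H_N .
\end{equation}
The space $\CC$ of cylinder functions consists of the functions of finitely many $y_j$ that are smooth and bounded together with all derivatives. For $F\in\CC$ we set $\nabla F=\sum_j(\partial_jF)e_j$. A quantity is \emph{negligible} if it decays faster than every power of $N$.

\section{Elements of Malliavin calculus}\label{sec:mall}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
The fields $V_0,\dots,V_m$ and $DV_i\,V_i$, $1\le i\le m$, are smooth with bounded derivatives of all positive orders. There are $r_0,c>0$ such that
\[
\sum_{|I|\le r_0}\scal{\eta,V_I(z)}^2\ge c\,(1+|z|)^{-r_0}|\eta|^2,\qquad z,\eta\in\R^d,
\]
where $V_I=[V_{i_1},[\dots,V_{i_n}]]$ and $I=(i_1,\dots,i_n)$ has entries in $\{1,\dots,m\}$. The density $q_x$ of $X_x$ satisfies $q_1(b)>0$.
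\end{assumption}

This covers bounded fields satisfying the bracket condition uniformly, and Brownian motion on every Carnot group of step two. The last condition just says that the bridge exists.

\subsection{Conditioned Wiener measure}

Write $D$ for the Malliavin derivative, $\delta$ for the divergence, and $\|\cdot\|_{n,p}$ for the Sobolev norms of Hilbert-valued functionals. Let $\DD$ be the intersection of all Sobolev spaces. We use the following standard facts \cite{IW,Nualart}. The space $\CC$ is dense in each scalar Sobolev space, and $\|\delta(k)\|_{n,p}\lesssim\|k\|_{n+1,p}$. For $n<n'$ and $1<p<\infty$,
\begin{equation}\label{e:interp}
\|G\|_{n,p}\lesssim\|G\|_{0,p}^{1-n/n'}\|G\|_{n',p}^{n/n'} .
\end{equation}
The Poincar\'e inequality $\|G-\E G\|_{L^p}\lesssim\|DG\|_{L^p}$ holds for all $1\le p<\infty$. Finally, $X_x$, $J_x$ and $J_x^{-1}$ belong to $\DD$.

A functional $\Psi\in\DD(\R^l)$ is \emph{non-degenerate} if $(D\Psi D\Psi^*)^{-1}$ has all moments. By H\"ormander's theorem, $X_x$ is non-degenerate for $x>0$. We quote the following result of Watanabe and Sugita \cite{IW,Sugita}.

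\begin{theorem}\label{theo:Wat}
Let $\Psi$ be non-degenerate. For $G\in\DD$, the image of $G\mu$ under $\Psi$ has a smooth density, denoted by $z\mapsto\E[G;\Psi=z]$. This density and each of its derivatives is bounded by $C\|G\|_{n,p}$ for suitable $n,p$. If $\E[1;\Psi=z]>0$, there is a probability measure on $\CX$, charging no slim set, under which the quasi-continuous version of each $G\in\DD$ has mean $\E[G;\Psi=z]/\E[1;\Psi=z]$.
\end{theorem}

We always use quasi-continuous versions. Taking $\Psi=\Phi$ and $z=b$ defines the measure $\mu_b$, with expectation $\E_b$. We have $\Phi=b$ $\mu_b$-almost surely, and the law of $X$ under $\mu_b$ is the bridge.

We write $G_N=\CO(N^\alpha)$ if $\|G_N\|_{n,p}\lesssim N^{\alpha+\eps}$ for all $n$, $p$ and $\eps>0$. These bounds are stable under products, $D$ and $\delta$. By \eqref{e:interp}, it suffices to check them for $n=0$, provided that $\|G_N\|_{n,p}\lesssim N^C$ for some $C$ independent of $n$. By Theorem~\ref{theo:Wat}, they imply the same bounds in every $L^p(\mu_b)$. In particular, the event $|G_N|>N^{\alpha+\eps}$ then has negligible $\mu_b$-probability.

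\subsection{Normal and tangent fields}

Set $g_j=\partial_j\Phi$, a $d\times m$ matrix, and $\bar\Phi_N=\E[\Phi\,|\,y]$. The next result says that the constraint can be restored using high modes only, and quantifies the cost. It is proved in Section~\ref{sec:normal}.

\begin{proposition}\label{prop:normal}
For every $N\ge1$, the pair $(y,\Phi)$ is non-degenerate, and there is a random linear map $\nu_N\colon\R^d\to H_N$, of class $\DD$, with $D\Phi\,\nu_N=\mathrm{Id}$. With $\kappa=\frac1{12}$, the following hold.
\begin{enumerate}
\item[(i)] $\nu_N=\CO(N^{1/2})$ in $H$, $\Phi-\bar\Phi_N=\CO(N^{-1/2})$, and $g_j=\CO(1)$ uniformly in $j\le N$.
\item[(ii)] There is $Q\in\DD$ with $0\le Q\le2d$ such that
\[
Q_N:=\omega_{N+1}^{-2}\sum_{j\le N}\|\nu_Ng_j\|_H^2=Q+\CO(N^{-\kappa}) .
\]
\item[(iii)] Set $S_j=\delta(\nu_Ng_j)$ and $S=(S_j)_{j\le N}\in\R^{mN}$. There is a matrix $\Theta_N$ depending only on $y$ such that
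\[
S=\Theta_N\,(\Phi-\bar\Phi_N)+\CO(N^{1-\kappa}) .
\]
\end{enumerate}
\end{proposition}

The point of (iii) is that the leading term, of order $N$, is a function of $y$ alone on $\{\Phi=b\}$.

A field $k\in\DD(H)$ is \emph{tangent} if $D\Phi\,k=0$. In that case $\delta(\varphi(\Phi)k)=\varphi(\Phi)\delta(k)$ for test functions $\varphi$, and therefore
\begin{equation}\label{e:IBP}
\E_b\scal{DG,k}_H=\E_b[G\,\delta(k)],\qquad G\in\DD .
\end{equation}
Let $\|\cdot\|_b$ be the norm of $L^2(\mu_b;L^2)$. By (i) and \eqref{e:high},
\begin{equation}\label{e:small}
\|\nu_N\|_{L^2}\ \text{is of order at most}\ N^{-1/2+\eps}\ \text{in every}\ L^p(\mu_b) .
\end{equation}
For $G\in\CC$, the tangent fields $G\,(e_j-\nu_Ng_j)$ thus converge to $Ge_j$. Hence \emph{tangent fields are dense in} $L^2(\mu_b;L^2)$.

Let $\WW$ be the space of $F\in L^2(\mu_b)$ for which there is $\nabla F\in L^2(\mu_b;L^2)$ with
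\begin{equation}\label{e:weak}
\E_b\scal{\nabla F,k}_{L^2}=\E_b[F\,\delta(k)]\qquad\text{for all tangent }k .
\end{equation}
By density, $\nabla F$ is unique. The space $\WW$ is complete for the norm $(\E_bF^2+\|\nabla F\|_b^2)^{1/2}$, and it contains $\CC$ by \eqref{e:IBP}. Let $\HH$ be the closure of $\CC$ in $\WW$. Then $\CE(F,G)=\E_b\scal{\nabla F,\nabla G}_{L^2}$ is a Dirichlet form with domain $\HH$. We denote by $P_t$ its symmetric Markov semigroup and by $R_\alpha$ its resolvent. The following result is proved in Section~\ref{sec:HW}.

\begin{theorem}\label{theo:HW}
Every bounded function in $\WW$ belongs to $\HH$.
\end{theorem}

\section{Definition of solutions and well-posedness}\label{sec:sol}

If one formally applies It\^o's formula to \eqref{e:short}, the drift of $F(u_t)$ is $-\delta(\nabla F)+\lambda\cdot D\Phi\,\nabla F$. The multiplier would disappear if $\nabla F$ were tangent. We therefore define the drift by approximating $\nabla F$ with tangent fields.

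\begin{definition}\label{def:sol}
A continuous $\CX$-valued process $u$ is a solution to \eqref{e:main} if, for some constant $C$, the following hold.
\begin{enumerate}
\item[(a)] For every $t\ge0$, the law of $u_t$ is bounded by $C\mu_b$.
\item[(b)] For tangent $k$, the process $A_t(k)=-\int_0^t\delta(k)(u_r)\,dr$ satisfies
\[
\EE|A_t(k)-A_s(k)|^2\le C|t-s|\,\|k\|_b^2 .
\]
We extend $A_t$ to $L^2(\mu_b;L^2)$ by continuity.
\item[(c)] For $F\in\CC$, the process $F(u_t)-F(u_0)-A_t(\nabla F)$ is a martingale in the filtration of $u$.
\end{enumerate}
\end{definition}

A solution is not assumed to be Markov, stationary or reversible. Our main result is the following.

\begin{theorem}\label{theo:main}
For every probability measure with bounded density with respect to $\mu_b$, there is a solution to \eqref{e:main} with that initial law, and it is unique in law. It is a Markov process with transition semigroup $P_t$. In particular, $\mu_b$ is invariant and reversible.
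\end{theorem}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness and of the Markov property]
Let $u$ be a solution. Fix $s\ge0$, $\alpha>0$ and a bounded random variable $Z$ determined by $(u_r)_{r\le s}$. By (a), there are bounded functions $f$ and $G$ such that, for $\varphi\in L^1(\mu_b)$,
\[
\E_b[f\varphi]=\EE[Z\varphi(u_s)],\qquad \E_b[G\varphi]=\EE\Bigl[Z\int_0^\infty e^{-\alpha t}\varphi(u_{s+t})\,dt\Bigr] .
\]
For tangent $k$, an integration by parts in time gives
\[
\E_b[G\,\delta(k)]=-\alpha\int_0^\infty e^{-\alpha t}\,\EE\bigl[Z\,(A_{s+t}(k)-A_s(k))\bigr]\,dt .
\]
By (b), the right side is bounded by a multiple of $\|k\|_b$. Hence $G\in\WW$, and the right side equals $\E_b\scal{\nabla G,k}_{L^2}$ for every $k\in L^2(\mu_b;L^2)$. Taking $k=\nabla F$ with $F\in\CC$ and using (c), we find
\[
\E_b\scal{\nabla G,\nabla F}_{L^2}=-\alpha\,\E_b[GF]+\E_b[fF] .
\]
By Theorem~\ref{theo:HW}, $G\in\HH$, so this identity says that $G=R_\alpha f$. Consequently
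\[
\int_0^\infty e^{-\alpha t}\,\EE[Z\varphi(u_{s+t})]\,dt=\E_b[fR_\alpha\varphi]=\int_0^\infty e^{-\alpha t}\,\EE[Z\,P_t\varphi(u_s)]\,dt .
\]
For $\varphi\in\CC$ both integrands are continuous in $t$, and so they agree. Thus $u$ is Markov with semigroup $P_t$, and its law is determined by that of $u_0$.
\end{proof}

\subsection{Existence and stability}

We obtain solutions by softening the constraint. Let $\Phi^\eps\in\DD(\R^d)$ satisfy
\begin{equation}\label{e:Phieps}
\|\Phi^\eps-\Phi\|_{1,p}\lesssim\eps^2\qquad\text{for every }p<\infty .
\end{equation}
One may take $\Phi^\eps=\Phi$, or a sufficiently accurate function of finitely many modes. Let $\varphi_\eps$ be the centred Gaussian density on $\R^d$ with covariance $\eps^2\mathrm{Id}$, and let $\mu^\eps$ be the probability measure proportional to $\varphi_\eps(\Phi^\eps-b)\,\mu$. Set
\[
\lambda^\eps=\frac{b-\Phi^\eps}{\eps^2},\qquad \delta^\eps(k)=\delta(k)-\lambda^\eps\cdot D\Phi^\eps\,k .
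\]
Then
\begin{equation}\label{e:IBPeps}
\int\scal{\nabla F,k}_{L^2}\,d\mu^\eps=\int F\,\delta^\eps(k)\,d\mu^\eps,\qquad F\in\CC,\quad k\in\DD(H) .
\end{equation}
In particular, $\mu^\eps$ has square-integrable logarithmic derivatives along all $e_j$. By \cite{AR}, the closure of $\int\|\nabla F\|_{L^2}^2\,d\mu^\eps$ is then the Dirichlet form of a reversible diffusion in $L^2$. Its generator is $-\delta^\eps(\nabla F)$ on $\CC$, and it is a weak solution of
\begin{equation}\label{e:pen}
du^\eps=\partial_x^2u^\eps\,dt+\lambda^\eps(u^\eps)\cdot\nabla\Phi^\eps(u^\eps)\,dt+\sqrt2\,dW
\end{equation}
when tested against the $e_j$. We let $u^\eps$ be its stationary version.

\begin{theorem}\label{theo:stab}
As $\eps\to0$, the process $u^\eps$ converges in law, locally uniformly on $\R_+\times[0,1]$, to the solution to \eqref{e:main} with initial law $\mu_b$.
\end{theorem}

This contains the existence part of Theorem~\ref{theo:main}: weighting the stationary solution by a bounded function of $u_0$ preserves (a)--(c).

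\begin{proof}
We begin with the measures. By \eqref{e:Phieps}, the event $|\Phi^\eps-\Phi|+|D\Phi^\eps-D\Phi|\le\eps^{3/2}$ fails with probability smaller than every power of $\eps$. On this event,
\[
|\varphi_\eps(\Phi^\eps-b)-\varphi_\eps(\Phi-b)|\lesssim\eps^{1/2}\varphi_{2\eps}(\Phi-b),\qquad |\lambda^\eps|^2\varphi_\eps(\Phi^\eps-b)\lesssim\eps^{-2}\varphi_{2\eps}(\Phi-b) .
\]
Theorem~\ref{theo:Wat} now gives $n,p$ such that, for $G\in\DD$, $k\in\DD(H)$ and small $\eps$,
\begin{equation}\label{e:unif}
\int G\,d\mu^\eps\to\E_bG,\qquad \|G\|_{L^2(\mu^\eps)}\lesssim\|G\|_{n,p},\qquad \|\lambda^\eps\cdot D(\Phi^\eps-\Phi)k\|_{L^2(\mu^\eps)}\to0 .
\end{equation}

We turn to tightness. Applying \eqref{e:unif} to powers of linear functionals shows that, in every $L^p(\mu^\eps)$,
\[
|u(x)-u(x')|\lesssim|x-x'|^{1/2},\qquad \Bigl|\sum_{j>N}y_je_j(x)\Bigr|\lesssim N^{-1/2} .
\]
By reversibility, an increment of $y_j(u^\eps)$ is half the difference of a forward and a backward Brownian increment \cite{LZ}. The low modes therefore contribute at most of order $(N|t-s|)^{1/2}$ to $u^\eps_t(x)-u^\eps_s(x)$ in every $L^p$. Choosing $N\approx|t-s|^{-1/2}$ bounds this increment by $C|t-s|^{1/4}$, and Kolmogorov's criterion gives tightness.

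Let $u$ be a limit point. It is stationary with law $\mu_b$, which gives (a). For $G\in\DD$, the pair $(u^\eps,\int_0^tG(u^\eps_r)\,dr)$ converges in law to $(u,\int_0^tG(u_r)\,dr)$. This is clear for $G\in\CC$, and it extends to $\DD$ by the uniform bound in \eqref{e:unif}.

The spectral theorem bounds the second moment of an additive functional of a stationary reversible process by $2t$ times the squared $H^{-1}$ norm of its integrand \cite{KV}. With \eqref{e:IBPeps}, this gives
\begin{equation}\label{e:KV}
\EE\Bigl|\int_s^t\delta^\eps(k)(u^\eps_r)\,dr\Bigr|^2\le2|t-s|\int\|k\|_{L^2}^2\,d\mu^\eps,\qquad k\in\DD(H) .
\end{equation}
For tangent $k$, we have $\delta^\eps(k)-\delta(k)\to0$ in $L^2(\mu^\eps)$ by \eqref{e:unif}. Letting $\eps\to0$ yields (b) with $C=2$.

Now approximate an arbitrary $k\in\DD(H)$ by tangent fields in $\|\cdot\|_b$ and apply \eqref{e:KV} to the difference. It follows that
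\begin{equation}\label{e:joint}
\Bigl(u^\eps,\,-\int_0^\cdot\delta^\eps(k)(u^\eps_r)\,dr\Bigr)\to(u,A(k))
\end{equation}
in finite-dimensional distributions, jointly for finitely many $k$, and with bounded second moments. Taking $k=\nabla F$ gives (c). Every limit point is thus a solution with initial law $\mu_b$, and we conclude by uniqueness.
\end{proof}

\subsection{The Lagrange multiplier}

We now recover the terms of \eqref{e:short}. Let $u$ be the stationary solution, and set
\[
\lambda_N=\delta(\nu_N),\qquad \Lambda_t=\int_0^t\lambda_N(u_r)\,dr+A_t(\nu_N) .
\]
Since $\nu_N-\nu_M$ is tangent, $\Lambda$ does not depend on $N$. By \eqref{e:small}, it is the $L^2$-limit of $\int_0^t\lambda_N(u_r)\,dr$.

\begin{proposition}\label{prop:mult}
There is a cylindrical Wiener process $W$ such that, for every $j$,
\[
\scal{u_t-u_0,e_j}=\int_0^t\scal{u_r,\partial_x^2e_j}\,dr+\lim_{N\to\infty}\int_0^t\bigl(g_j^T\lambda_N-\scal{Dg_j,\nu_N}_H\bigr)(u_r)\,dr+\sqrt2\,\scal{W_t,e_j},
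\]
where the pairing also contracts the $\R^d$ index. The processes $\int_0^t\lambda^\eps(u^\eps_r)\,dr$ converge to $\Lambda$ in finite-dimensional distributions, jointly with $u^\eps$. The bound $\EE|\Lambda_t|^2\lesssim t^\beta$, $t\le1$, holds for every $\beta<\frac32$ and fails for every $\beta>\frac32$.
\end{proposition}

\begin{proof}
By \eqref{e:pen} and \eqref{e:joint}, the processes $\scal{u_t-u_0,e_j}-A_t(e_j)$ are the coordinates of $\sqrt2$ times a cylindrical Wiener process. Since $A_t(e_j)=\lim_NA_t(e_j-\nu_Ng_j)$, the first claim follows. The second is \eqref{e:joint} with $k=\nu_N$, because $\delta^\eps(\nu_N)=\lambda_N-\lambda^\eps+o(1)$ in $L^2(\mu^\eps)$.

We have $\lambda_N=\CO(N^{1/2})$. Hence $\|\Lambda_t\|_{L^2}\lesssim N^\eps(N^{1/2}t+N^{-1/2}t^{1/2})$, and $N\approx t^{-1/2}$ gives the upper bound.

For the lower bound, consider first components only. The spectral theorem gives, for $G\in L^2(\mu_b)$ and $F\in\HH$,
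\begin{equation}\label{e:lower}
\frac{\alpha^2}2\int_0^\infty e^{-\alpha t}\,\EE\Bigl|\int_0^tG(u_r)\,dr\Bigr|^2dt=\E_b[G\,R_\alpha G]\ge\frac{(\E_b[FG])^2}{\alpha\,\E_bF^2+\CE(F,F)} .
\end{equation}
Take $F=b-\bar\Phi_N$, $\alpha=N^2$ and $G=\lambda_M$ with $M\ge N$. By Proposition~\ref{prop:normal}(i), the denominator is at most of order $N^{1+\eps}$. By \eqref{e:IBP}, $\E_b[F\lambda_M]=\E_b[F\lambda_N]$. On the level set $F$ agrees with $F'=\Phi-\bar\Phi_N$, whose derivative along $\nu_N$ is $1$. An integration by parts therefore gives
\[
\E_b[F\lambda_N]=1-q_1(b)^{-1}\,\partial_{b_1}\E[F';\Phi=b],
\]
which tends to $1$ by Theorem~\ref{theo:Wat}. Letting $M\to\infty$ in \eqref{e:lower}, we obtain $\int_0^\infty e^{-\alpha t}\EE|\Lambda_t|^2dt\gtrsim\alpha^{-5/2-\eps}$. This excludes $\beta>\frac32$.
\end{proof}

\section{Ergodicity of the invariant measure}\label{sec:erg}

We show in this section that \eqref{e:main} explores the whole bridge measure.

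\begin{theorem}\label{theo:erg}
For every $F\in L^2(\mu_b)$, one has $P_tF\to\E_bF$ in $L^2(\mu_b)$. Consequently, for every solution $u$ and every $F\in L^1(\mu_b)$, the average $T^{-1}\int_0^TF(u_t)\,dt$ converges almost surely to $\E_bF$.
\end{theorem}

The idea is to resample an initial piece of the path freely, and to repair the endpoint with a fast control placed just after it. We write $B(z,r)$ for open balls and $B_R=\overline{B(0,R)}$.

\begin{lemma}\label{lem:steer}
Let $z_0\in\R^d$ and $r,R>0$. There is a smooth map $\theta$ from $\R^d$ into a finite-dimensional space of piecewise linear paths, vanishing on $B(z_0,r)$, with the following property. For $z\in B_R$, the solution of $dX=\sum_{i\ge1}V_i(X)\,d\theta^i(z)$ started from $z$ ends in $B(z_0,2r)$.
\end{lemma}

\begin{proof}
Take a compactly supported smooth field $Y$, vanishing on $B(z_0,5r/4)$, whose time-one flow maps $B_R$ into $B(z_0,3r/2)$. By Assumption~\ref{ass}, $Y=\sum a_IV_I$ with smooth $a_I$ that vanish wherever $Y$ does. As in the proof of the Chow--Rashevskii theorem, Euler's scheme and the commutator formula approximate this flow, uniformly on $B_R$, by a fixed finite composition of flows of the $V_i$. The durations of these flows depend continuously on $z$ and vanish on $B(z_0,5r/4)$. It remains to mollify them.
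\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:erg}]
By the spectral theorem and Birkhoff's theorem, it suffices to show that $F\in\HH$ with $\nabla F=0$ is constant. After composing with $\tanh$, we may assume that there are $F_n\in\CC$ with $|F_n|\le1$ and
\[
\sum_n\E_b\bigl(|F_n-F|^2+\|\nabla F_n\|_{L^2}^2\bigr)<\infty .
\]

\emph{Step 1: splitting the path.} Fix $\tau\in(0,1)$. Write $u=(v,w)$, where $v$ is the path on $[0,\tau]$ and $w$ consists of the increments on $[\tau,1]$. Let $\phi_w$ be the stochastic flow of \eqref{e:SDE} from $\tau$ to $1$, and set $Z(w)=\phi_w^{-1}(b)$ and $\Delta(w)=|\det D\phi_w^{-1}(b)|$. Let $\mu^\tau_z$ be the law of $v$ conditioned on $X_\tau=z$. Since $\Phi=\phi_w(X_\tau(v))$, a change of variables gives
\begin{equation}\label{e:disint}
\mu_b(dv,dw)=q_1(b)^{-1}\Delta(w)\,q_\tau(Z(w))\,\mu^\tau_{Z(w)}(dv)\,\mu(dw) .
\end{equation}
We use versions of these flows that are smooth under shifts of $w$ in the finite-dimensional spaces considered below \cite{Kunita}. Define
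\begin{align*}
U(w)&=q_\tau(Z(w))\sum_n\int\bigl(|F_n-F|^2+\|\nabla F_n\|_{L^2}^2\bigr)(v,w)\,\mu^\tau_{Z(w)}(dv),\\
\sigma(w)&=q_\tau(Z(w))\inf_{c\in\R}\int|F(v,w)-c|\,\mu^\tau_{Z(w)}(dv) .
\end{align*}
Then $\Delta U\in L^1(\mu)$. We will show that $\sigma=0$ almost surely.

\emph{Step 2: repairing small errors.} The point $Z$ is the endpoint of the time-reversed equation started from $b$. By H\"ormander's theorem, its derivative in directions supported in $[\frac{1+\tau}2,1]$ is almost surely onto. Almost every $w$ therefore lies in one of countably many sets $\mathcal G$ of the following form. We are given a $d$-dimensional space $E_2$ of such directions, a closed centred ball $B\subset E_2$, a point $z_0$ and a radius $r$. The set $\mathcal G$ consists of those $w$ with $|Z(w)-z_0|<r$ for which $c\mapsto Z(w+c)$ is an embedding of $B$ whose image contains $B(z_0,4r)$. Let $c_w$ be the inverse of this embedding. We claim that
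\begin{equation}\label{e:claim}
\int_{B(z_0,r)}\sigma(w+c_w(z))\,dz=0\qquad\text{for almost every }w\in\mathcal G .
\end{equation}
By Fubini's theorem along $E_2$, this implies $\sigma=0$ almost surely on $\mathcal G$.

\emph{Step 3: repairing large errors.} Fix $R$ with $B(z_0,r)\subset B_{R/2}$. Take $\theta$ from Lemma~\ref{lem:steer}, reparametrised to act during $[\tau,\tau+\eta]$. It takes values in a finite-dimensional space $E_1$. As $\eta\to0$, Brownian scaling shows that the flow on this interval, driven by $w+\theta(z)$, converges in probability to the deterministic flow of the lemma, uniformly in $z\in B_R$. Likewise, the backward flow from $1$ to $\tau+\eta$, applied to $b$ and driven by $w+c$, converges to $Z(w+c)$ in $C^1(B)$.

Hence, for almost every $w\in\mathcal G$ and all small $\eta$ in a fixed sequence, the first flow sends $B_R$ into $B(z_0,3r)$ and the second is an embedding whose image covers this ball. So $c_w$ extends from $B(z_0,r)$ to a smooth map on $B_R$ such that
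\[
Z(w+h_w(z))=z,\qquad h_w(z):=\theta(z)+c_w(z) .
\]
By the implicit function theorem, the same holds for $w+e$ with $e\in E_1$ small. The map $(z,e)\mapsto e+h_{w+e}(z)$ is a diffeomorphism onto its image in $E_1\oplus E_2$: one recovers $z$ by applying $Z$, and then $e$ from the $E_1$ component. Since $U$ is locally integrable on almost every translate of $E_1\oplus E_2$, Fubini's theorem gives
\begin{equation}\label{e:Uint}
\int_{B_R}U(w+h_w(z))\,dz<\infty
\end{equation}
for almost every such $w$.

\emph{Step 4: resampling.} Fix such a $w$. Let $\chi$ be a smooth cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$, and define on the unconditioned Wiener space
\[
f_n(v)=\chi(X_\tau(v)/R)\,F_n\bigl(v,\,w+h_w(X_\tau(v))\bigr) .
\]
By \eqref{e:Uint}, $f_n$ converges in $L^2$ to the function $f$ defined in the same way from $F$. The part of $Df_n$ in which the derivative falls on $F_n$ is bounded by $C_{w,R}(1+\|DX_\tau\|)\|\nabla F_n\|_{L^2}$, so it tends to $0$ in $L^1$, again by \eqref{e:Uint}. The other part is bounded by $C\|DX_\tau\|/R$.

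The Poincar\'e inequality now gives $\E|f-\E f|\le C/R$, with $C$ independent of $w$ and $R$. Restricting to $X_\tau\in B(z_0,r)$, where $\theta=0$ and $\chi=1$, we see that the integral in \eqref{e:claim} is at most $C/R$. Letting $R\to\infty$ proves the claim.

Thus, for every $\tau<1$, $F$ agrees $\mu_b$-almost surely with a function of the increments on $[\tau,1]$. It therefore agrees with a function of the germ of these increments at $x=1$. By \eqref{e:disint}, the law of the increments on $[\frac12,1]$ is absolutely continuous with respect to Wiener measure. Blumenthal's zero--one law shows that $F$ is constant.
\end{proof}

\section{Approximation of weakly differentiable functions}\label{sec:HW}

This section is devoted to Theorem~\ref{theo:HW}. Since $(y,\Phi)$ is non-degenerate, the law of $y$ under $\mu_b$ has a smooth density $\varrho_N$ with respect to its Gaussian law under $\mu$. For $F\in L^2(\mu_b)$, write $F_N=\E_b[F\,|\,y]$. Here $\nabla F_N$ denotes the gradient in $y\in\R^{mN}$.

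\begin{lemma}\label{lem:der}
Let $F\in\WW$ and $j\le N$. Then, in the weak sense on $\{\varrho_N>0\}$,
\begin{equation}\label{e:der}
\partial_j\log\varrho_N=\E_b[S_j\,|\,y],\qquad \partial_jF_N=\E_b\bigl[\scal{\nabla F,e_j-\nu_Ng_j}_{L^2}\,\big|\,y\bigr]+\Cov_b(F,S_j\,|\,y) .
\end{equation}
The same holds for $F\in\DD$, with $\scal{DF,\cdot}_H$ in place of $\scal{\nabla F,\cdot}_{L^2}$.
\end{lemma}

\begin{proof}
For a test function $\varphi(y)$, the field $k=\varphi\,(e_j-\nu_Ng_j)$ is tangent. Since $\nu_N$ takes values in $H_N$, we have $\delta(k)=\omega_j^2y_j\varphi-\partial_j\varphi-\varphi S_j$. Inserting this into \eqref{e:weak} or \eqref{e:IBP} gives
\[
\partial_j(F_N\varrho_N)=\varrho_N\,\E_b\bigl[\scal{\nabla F,e_j-\nu_Ng_j}_{L^2}+FS_j\,\big|\,y\bigr] .
\]
Use this for $F=1$ and then for general $F$.
\end{proof}

Fix now $F\in\WW$ with $|F|\le1$. Implicit constants may depend on $F$. Let $\bar Q_N=\E_b[Q_N\,|\,y]$, and let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ below $2d+1$ and to $0$ above $2d+2$. Set
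\[
G_N=\chi(\bar Q_N)F_N,\qquad a_N=\E_b|\nabla G_N|^2,\qquad v_N=\E_b|F-F_N|^2 .
\]
By martingale convergence, $v_N\to0$. By Proposition~\ref{prop:normal}(ii), the event $\chi(\bar Q_N)\ne1$ has negligible probability. By Lemma~\ref{lem:der}, $\nabla\bar Q_N$ grows at most polynomially in $N$ in every $L^p(\mu_b)$. Hence both $G_N-F_N$ and $\nabla\chi(\bar Q_N)$ are negligible in every $L^p(\mu_b)$.

We prove two inequalities between $a_N$ and $v_N$ and then iterate them.

\begin{lemma}\label{lem:energy}
One has $G_N\in\HH$ and $a_N\lesssim1+N^{2-\kappa}v_N$.
\end{lemma}

\begin{proof}
By \eqref{e:high}, $\sum_{j\le N}|\scal{\nabla F,\nu_Ng_j}_{L^2}|^2\le Q_N\|\nabla F\|_{L^2}^2$. By the conditional Cauchy--Schwarz inequality, the first term in the formula \eqref{e:der} for $\nabla F_N$ has squared norm at most
\[
2(1+\bar Q_N)\,\E_b\bigl[\|\nabla F\|_{L^2}^2\,\big|\,y\bigr] .
\]
Because of the cutoff, it contributes a bounded amount to $a_N$.

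In the covariance term we may subtract from $S$ the function $\Theta_N(b-\bar\Phi_N)$ of $y$. By Proposition~\ref{prop:normal}(iii), what remains is at most $N^{1-\kappa/2}$ outside an event whose contribution is negligible. The covariance term thus contributes at most $CN^{2-\kappa}v_N+C$.

To see that $G_N\in\HH$, multiply it by cutoffs in $|y|/R$ and in $R^{-1}\log\varrho_N$. The product has compact support in $\{\varrho_N>0\}$, so it belongs to $\HH$ by mollification. Since $G_N$ is bounded and $\nabla\log\varrho_N\in L^2(\mu_b)$, it converges to $G_N$ in the Sobolev norm as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:shell}
If $N'=N+\lceil N^{1-\kappa/2}\rceil$, then $v_N-v_{N'}\lesssim N^{-2}(1+a_{N'})$.
\end{lemma}

\begin{proof}
Condition on $y=(y_1,\dots,y_N)$. Let $\gamma$ be the standard Gaussian law of $\zeta=(\xi_j)_{N<j\le N'}$. The conditional law of $\zeta$ under $\mu_b$ is $\rho\gamma$ with $\rho=\varrho_{N'}/\varrho_N$. Set $\beta=\nabla_\zeta\log\rho$.

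Use Lemma~\ref{lem:der} at level $N'$. Each $S_j$ is $\CO(N^{1/2})$ by Proposition~\ref{prop:normal}(i), so that, in every $L^p(\mu_b)$,
\begin{equation}\label{e:beta}
|\beta|^2=\sum_{N<j\le N'}\omega_j^{-2}|\partial_j\log\varrho_{N'}|^2\lesssim(N'-N)N^{-1+\eps}\lesssim N^{-\kappa/2+\eps} .
\end{equation}

Let $G=G_{N'}-\E_b[G_{N'}\,|\,y]$, so that $|G|\le2$ and $\int G\rho\,d\gamma=0$. With $c=\int\sqrt\rho\,d\gamma$, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
\Bigl(\int G\sqrt\rho\,d\gamma\Bigr)^2=\Bigl(\int G\sqrt\rho\,(1-c\sqrt\rho)\,d\gamma\Bigr)^2\le(1-c^2)\int G^2\rho\,d\gamma\le\frac14\int|\beta|^2\rho\,d\gamma\int G^2\rho\,d\gamma .
\]
Now apply the Poincar\'e inequality to $G\sqrt\rho$, which is justified by the approximation in the previous proof. Averaging over $y$, we obtain
\[
\E_bG^2\le2\omega_{N+1}^{-2}a_{N'}+\E_b\Bigl[G^2\Bigl(\tfrac12|\beta|^2+\tfrac14\E_b\bigl[|\beta|^2\,\big|\,y\bigr]\Bigr)\Bigr] .
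\]
By \eqref{e:beta}, the inner bracket is at most $\frac12$ outside an event whose contribution is negligible. Hence $\E_bG^2\lesssim N^{-2}(1+a_{N'})$. Finally, $v_N-v_{N'}=\E_b|F_{N'}-F_N|^2$, and $F_{N'}-F_N-G$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:HW}]
Set $N_0=N$ and $N_{i+1}=N_i'$. For $\alpha>\kappa/2$, we have $\sum_iN_i^{-\alpha}\lesssim N^{\kappa/2-\alpha}$. The two lemmas and $v_N\to0$ give
\[
v_N\lesssim\sum_{i\ge0}\bigl(N_i^{-2}+N_i^{-\kappa}v_{N_{i+1}}\bigr) .
\]
So a bound $v_N\lesssim N^{-\alpha}$ with $\alpha\ge0$ improves to $v_N\lesssim N^{\kappa/2-2}+N^{-\alpha-\kappa/2}$. Starting from $\alpha=0$, finitely many steps yield $v_N\lesssim N^{\kappa/2-2}$. Lemma~\ref{lem:energy} then shows that $a_N$ is bounded. The sequence $G_N$ is thus bounded in the Hilbert space $\HH$ and converges to $F$ in $L^2(\mu_b)$, so $F\in\HH$.
\end{proof}

\section{Construction of normal fields}\label{sec:normal}

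It remains to prove Proposition~\ref{prop:normal}. Here all expectations are taken under $\mu$. We write $O_p(\cdot)$ for a bound that holds in every $L^p(\mu)$.

For a vector field $U$ with polynomially bounded derivatives, set $R_U(x)=J_x^{-1}U(X_x)$. By It\^o's formula,
\begin{equation}\label{e:RU}
dR_U=\sum_{i=1}^mR_{[V_i,U]}\,du^i+R_{U'}\,dx,\qquad U'=[V_0,U]+\tfrac12\sum_{i=1}^m[V_i,[V_i,U]] .
\end{equation}
Let $V$ be the $d\times m$ matrix with columns $V_1,\dots,V_m$, and put $K=V(X_1)$ and $B_i(x)=J_1R_{[V_i,V]}(x)$. The high-frequency behaviour of $\nabla\Phi$ is governed by the matrices
\[
\CM_r=2KK^T+r\sum_{i=1}^m\int_0^1B_i(x)B_i(x)^T\,dx,\qquad r\in(0,1] .
\]
The two terms come from the Dirac mass and from the white noise in $\nabla\Phi$.

\subsection{Non-degeneracy}

\begin{lemma}\label{lem:nondeg}
For every $r\in(0,1]$, the matrix $\CM_r^{-1}$ has all moments.
\end{lemma}

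\begin{proof}
Since $\CM_r\ge r\CM_1$, we may take $r=1$. The argument is a simple case of that of Norris \cite{Norris}. Let $\eta$ be a unit vector, and let $C$ denote random variables with all moments that do not depend on $\eta$. Interpolation with the $\frac13$-H\"older norm gives
\[
\|\eta\cdot R_U\|_\infty\le C\|\eta\cdot R_U\|_{L^2}^{2/5} .
\]
The matrix of discrete quadratic variations of $R_U$ over $L$ equal intervals differs from its limit by $O_p(L^{-1/2})$. Hence, simultaneously for all $L\in2^{\mathbf N}$,
\[
\sum_{i=1}^m\|\eta\cdot R_{[V_i,U]}\|_{L^2}^2\le4L\|\eta\cdot R_U\|_\infty^2+CL^{-1/4} .
\]
Optimising over $L$ gives $\|\eta\cdot R_{[V_i,U]}\|_{L^2}\le C\|\eta\cdot R_U\|_{L^2}^{2/25}$.

Set $\mathfrak m=\eta^TJ_1^{-1}\CM_1J_1^{-T}\eta$. It dominates both $|\eta\cdot R_{V_i}(1)|^2$ and $\|\eta\cdot R_{[V_i,V_j]}\|_{L^2}^2$. By induction, there is $\vartheta>0$ such that $|\eta\cdot R_{V_I}(1)|\le C\mathfrak m^\vartheta$ for all $|I|\le r_0$. Assumption~\ref{ass} at the point $X_1$ then gives $1\le C\mathfrak m^{\vartheta}$.
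\end{proof}

\subsection{High-frequency asymptotics}

Let $\Pi_N$ be the orthogonal projection of $H$ onto $H_N$, and let $\CN$ be the number operator in the high modes only. Define random maps $\R^d\to H_N$ by
\[
\ell_N=\Pi_ND\Phi^*,\qquad k_N=(1+\CN)^{-1}\ell_N .
\]
The operator $(1+\CN)^{-1}$ is bounded on every Sobolev space, uniformly in $N$. The chaos expansion in the high modes gives the exact identity
\begin{equation}\label{e:Stein}
\delta(k_N)=\Phi-\bar\Phi_N .
\end{equation}
This is the reason for using $k_N$ rather than $\ell_N$.

\begin{lemma}\label{lem:asymp}
One has $g_j=\CO(1)$ uniformly in $j\le N$, and
\begin{gather}
\sum_{j\le N}g_jg_j^T=N\CM_1+\CO(N^{1-\kappa}),\qquad \bigl(g_j-\E[g_j\,|\,y]\bigr)_{j\le N}=\CO(N^{1/2-\kappa}),\label{e:low}\\
\pi^2N\,\bigl(\ell_N^*\ell_N,\ \ell_N^*k_N,\ k_N^*k_N\bigr)=\bigl(\CM_1,\ \CM_{1/2},\ \CM_{1/4}\bigr)+\CO(N^{-\kappa}) .\label{e:hi}
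\end{gather}
Moreover, $\CM_r=\E[\CM_r\,|\,y]+\CO(N^{-\kappa})$.
\end{lemma}

\begin{proof}
Every quantity in the statement has Sobolev norms bounded by a fixed power of $N$, because $\Phi$ and $\CM_r$ belong to $\DD$. By \eqref{e:interp}, it suffices to prove the estimates in the sense of $O_p$.

We have
\[
g_j=J_1\int_0^1R_V\,e_j'\,dx=e_j(1)K-J_1\int_0^1e_j\,dR_V ,
\]
so $g_j=O_p(1)$ uniformly in all $j$. Let $L=\lceil N^{1/6}\rceil$, so that $L^{-1/2}\le N^{-\kappa}$. Divide $[0,1]$ into $L$ equal intervals $I_l$ with left endpoints $x_l$, and set $\eta_{jl}=\int_{I_l}e_j\,du$. In \eqref{e:RU}, freeze the martingale integrand on each $I_l$, and integrate the drift by parts against $e_j$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{e:freeze}
g_j=e_j(1)K-\sum_{l,i}B_i(x_l)\,\eta^i_{jl}+O_p(L^{-1/2}+j^{-1}) .
\end{equation}

The coefficients in \eqref{e:freeze} are almost functions of $y$. Let $\Theta$ be $K$ or $B_i(x_l)$. The density $x\mapsto D_x\Theta$ of its Malliavin derivative is bounded in $L^p$, and it is $\frac12$-H\"older continuous in $L^p$ on each side of $x_l$. It is therefore bounded in $L^p(\mu;H^{1/4})$, uniformly in $l$ and $L$, and so $\|\Pi_ND\Theta\|_H=O_p(N^{-1/4})$. The Poincar\'e inequality in the high modes gives
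\[
\Theta=\E[\Theta\,|\,y]+O_p(N^{-1/4}) .
\]
Write $\bar K$ and $\bar B_{il}$ for these conditional expectations. Since $LN^{-1/4}\lesssim N^{-\kappa}$, we may substitute them into \eqref{e:freeze}. We also get
\begin{equation}\label{e:Mbar}
\CM_r=2\bar K\bar K^T+\frac rL\sum_{l,i}\bar B_{il}\bar B_{il}^T+O_p(N^{-\kappa}),
\end{equation}
which proves the last assertion of the lemma.

Set
\[
g_j(r)=e_j(1)\bar K-r\sum_{l,i}\bar B_{il}\,\eta^i_{jl} ,
\]
which is $O_p(1)$ uniformly in $j$ for $r\in[0,1]$. Call $j$ \emph{good} if $j\ge\sqrt N$ and $|j-N|\ge\sqrt N$; there are $O(\sqrt N)$ other indices. The coefficient of $\xi_n$ in $\eta_{jl}$ is $\sqrt2\int_{I_l}e_j(x)\cos(\omega_nx)\,dx$, which is bounded by $C/(1+|j-n|)$. So for good $j$, the part of $\eta_{jl}$ carried by modes on the other side of $N$ is $O_p(N^{-1/4})$. It follows that, for good $j$ and up to errors $O_p(N^{-\kappa})$,
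\begin{equation}\label{e:three}
g_j\approx g_j(1),\qquad g_j\approx\E[g_j\,|\,y]\ \ (j\le N),\qquad (1+\CN)^{-1}g_j\approx g_j(\tfrac12)\ \ (j>N) .
\end{equation}
For the last relation, note that $(1+\CN)^{-1}$ fixes functions of $y$ and halves the first chaos in the high modes. The middle relation gives the second estimate in \eqref{e:low}.

It remains to establish a law of large numbers. By orthonormality of the $e_j$, the Gaussian sequence $(\eta^i_{jl})_j$ has covariance bounded by the identity. Such sequences are independent for different $(i,l)$, and $\sum_{j\le n}\int_{I_l}e_j^2=n/L+O(\log(n+1))$. Hence
\[
\sum_{j\le n}\eta^i_{jl}\eta^{i'}_{jl'}=\frac nL\,\mathbf 1_{\{i=i',\,l=l'\}}+O_p(\sqrt n),\qquad \sum_{j\le n}e_j(1)\,\eta^i_{jl}=O_p(\sqrt n) .
\]
Since $e_j(1)^2=2$ and $L^2n^{-1/2}\lesssim N^{-\kappa}$ for $n\ge N$, we deduce from \eqref{e:Mbar} that
\[
\sum_{j\le n}g_j(r)g_j(r')^T=n\,\CM_{rr'}+O_p(nN^{-\kappa}),\qquad n\ge N .
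\]
Taking $n=N$ and $r=r'=1$ gives the first estimate in \eqref{e:low}. For \eqref{e:hi}, observe that
\[
\ell_N^*k_N=\sum_{j>N}\omega_j^{-2}\,g_j\bigl((1+\CN)^{-1}g_j\bigr)^T ,
\]
and similarly for the other two matrices. Insert \eqref{e:three}, sum by parts, and use $\sum_{j>N}\omega_j^{-2}=(\pi^2N)^{-1}+O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Set $\gamma_N=\ell_N^*\ell_N$. By \eqref{e:hi}, there is a random variable $C$ with all moments such that
\[
|\pi^2M\gamma_M-\CM_1|\le CM^{-\kappa/2}\qquad\text{for all }M\ge1 .
\]
Take the random value $M=N\vee\lceil(2C|\CM_1^{-1}|)^{2/\kappa}\rceil$. Then $\gamma_N\ge\gamma_M\ge\CM_1/(2\pi^2M)$, so $\gamma_N^{-1}=\CO(N)$ by Lemma~\ref{lem:nondeg}. The Malliavin determinant of $(y,\Phi)$ is a constant multiple of $\det\gamma_N$, so this pair is non-degenerate.

Let $\Sigma_N=\E[\CM_{1/2}\,|\,y]/(\pi^2N)$. Jensen's inequality for the matrix inverse shows that $\Sigma_N^{-1}=\CO(N)$. Define
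\[
\nu_N=k_N\Sigma_N^{-1}+\ell_N\gamma_N^{-1}\bigl(\mathrm{Id}-\ell_N^*k_N\Sigma_N^{-1}\bigr) .
\]
This takes values in $H_N$, and $D\Phi\,\nu_N=\ell_N^*\nu_N=\mathrm{Id}$. By Lemma~\ref{lem:asymp}, $k_N$ and $\ell_N$ are $\CO(N^{-1/2})$, and the last bracket is $\CO(N^{-\kappa})$. Using \eqref{e:Stein} and the fact that $\Sigma_N$ depends only on $y$, we obtain
\begin{equation}\label{e:nu}
\nu_N=k_N\Sigma_N^{-1}+\CO(N^{1/2-\kappa}),\qquad \delta(\nu_N)=\Sigma_N^{-1}(\Phi-\bar\Phi_N)+\CO(N^{1/2-\kappa}) .
\end{equation}
Together with \eqref{e:Stein} and Lemma~\ref{lem:asymp}, this proves (i).

For (ii), Lemma~\ref{lem:asymp} and \eqref{e:nu} give
\[
Q_N=\omega_{N+1}^{-2}\tr\Bigl(\nu_N^*\nu_N\sum_{j\le N}g_jg_j^T\Bigr)=\tr\bigl(\CM_{1/2}^{-1}\CM_{1/4}\CM_{1/2}^{-1}\CM_1\bigr)+\CO(N^{-\kappa}) .
\]
The last trace lies in $[0,2d]$, because $\CM_{1/4}\le\CM_{1/2}$ and $\CM_1\le2\CM_{1/2}$.

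For (iii), let $g=(g_j)_{j\le N}$, viewed as a $d\times mN$ matrix, and let $\bar g=\E[g\,|\,y]$. Since $\bar g$ has no derivative along $H_N$,
\[
S=g^T\delta(\nu_N)-\scal{D(g-\bar g),\nu_N}_H .
\]
By \eqref{e:low}, $g=\CO(N^{1/2})$ and $g-\bar g=\CO(N^{1/2-\kappa})$. With \eqref{e:nu}, this yields
\[
S=\bar g^T\Sigma_N^{-1}(\Phi-\bar\Phi_N)+\CO(N^{1-\kappa}),
\]
which is (iii) with $\Theta_N=\bar g^T\Sigma_N^{-1}$.
\end{proof}

\end{document}
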